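\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\oo}{\mathcal O_F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Sh}{{\rm Sh}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\diag}{{\rm diag}}
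\newcommand{\hgt}{{\rm ht}}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}
\title[Zeta functions of complexes and Newton strata]{Zeta Functions of Complexes and Newton Strata of Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an unramified extension of $\Q_p$, and let $X$ be a congruence quotient of the building of $\PGL_n(F)$ arising from a definite unitary group of a division algebra. For each direction $\la$ that is a sum of at most $[F:\Q_p]$ fundamental coweights and satisfies a parity condition, we show that the prime closed geodesics of $X$ in the direction $\la$ are in bijection with the closed points of the $\mu$-ordinary locus of a Shimura variety in characteristic $p$. Lengths correspond to degrees, and Frobenius classes are preserved. For odd $n$, the higher-dimensional Ihara identity becomes, factor by factor, the Newton stratification of a smooth projective variety. For $n=3$ this identifies a polynomial of Kang and Li with the numerator of the zeta function of a curve.
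\end{abstract}
\maketitle

\section{Introduction}

\subsection{} The zeta function $Z(X,u)$ of a finite $(q+1)$-regular graph $X$ is an Euler product over its prime closed geodesics. Ihara \cite{Ih} expressed it through the adjacency matrix $A$ and the Euler characteristic $\chi(X)$:
$$Z(X,u)=\prod_{[c]}(1-u^{l(c)})^{-1}=\frac{(1-u^2)^{\chi(X)}}{\det(I-Au+qu^2I)}.$$
The product has the same form as the Hasse--Weil zeta function
$$Z(Y,u)=\prod_{y}(1-u^{\deg y})^{-1}$$
of a variety $Y$ over $\F_q$, in which $y$ runs over the closed points. For graphs coming from definite quaternion algebras there is an actual relation. The nontrivial part of Ihara's determinant divides the numerator of the zeta function of a modular or Shimura curve. This goes back to Ihara and Hashimoto \cite{Ha}; recent versions are in \cite{Su}, \cite{LM} and \cite{LMOSZ}.

That relation matches poles on one side with zeros on the other, so it does not match geodesics with points. Indeed, the zeta function of a Ramanujan graph with more than two vertices has poles on $|u|=q^{-1/2}$, and the zeta function of a curve never does.

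\subsection{} Kang and Li \cite{KL} found the $2$-dimensional form of Ihara's formula. For a finite quotient $X$ of the building of $\PGL_3$ over a local field with residue field $\F_q$, it reads
\begin{equation}\label{KL}
\frac{1}{\det(I-A_1u+qA_2u^2-q^3u^3I)}=\frac1{\det(I-L_Eu)}\cdot\frac{\det(I+L_Bu)}{\det(I-L_E^tu^2)}\cdot\frac1{(1-u^3)^{\chi(X)}}.
\end{equation}
Here $A_1$ and $A_2$ act on vertices, $L_E$ continues an edge of type $1$ along a straight line, and $L_B$ continues a pointed chamber along a straight gallery. Other proofs are given in \cite{KLW} and \cite{KW}, and Kang and Yu \cite{KY} have extended the identity to $\PGL_n$. Zeta functions of geodesics in other directions are studied in \cite{DK} and \cite{LLP}.

Kang and Li compared (\ref{KL}) with the zeta function of a surface. For certain lattices over function fields they noted that the nontrivial part of the left side occurs in the second cohomology of a moduli surface of \cite{LRS}. They also noted that, apart from trivial factors, the ratio
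\begin{equation}\label{ratio}
\det(I-L_Eu)\big/\det(I-A_1u+qA_2u^2-q^3u^3I)
\end{equation}
is a polynomial with all its zeros on $|u|=q^{-1/2}$, and they asked whether it has a geometric meaning for suitable lattices.

We answer this question over $p$-adic fields, as a case of a theorem in every rank. In even dimension the obstruction of \S1.1 disappears, and the geodesic zeta functions are themselves Hasse--Weil zeta functions.

\subsection{} Fix a prime $p$ and integers $n\ge2$ and $d\ge1$. Let $F$ be the unramified extension of $\Q_p$ of degree $d$, put $q=p^d$, and let $\B$ be the building of $\PGL_n(F)$.

Let $M^+$ be a totally real field of degree $d$ in which $p$ is inert, and let $M$ be a totally imaginary quadratic extension of $M^+$ in which $p$ splits as $w\bar w$. Let $D$ be a central division algebra of degree $n$ over $M$, split at $w$, with a positive involution $*$. Such data exist for all $p$, $n$ and $d$. Let $G$ be the group over $\Q$ with
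$$G(\Q)=\{x\in D: xx^*\in\Q^\times\},$$
and let $\ZZ$ be its center. Then $G(\R)$ is compact modulo the center, and $G(\Q_p)=\Q_p^\times\times\GL_n(F)$.

Write $\A^p$ for the finite adeles away from $p$. Call a compact open subgroup $U\subset G(\A^p)$ {\it small} if its images in $G(\Q_\ell)$ and $G^{\rm ad}(\Q_\ell)$ are torsion-free for some prime $\ell\ne p$. For small $U$ put
$$X=X_U=G(\Q)\backslash\big(\B\times G(\A^p)/U\ZZ(\A^p)\big).$$
This is a finite disjoint union of complexes $\G\backslash\B$, with $\G$ a torsion-free cocompact lattice in $\PGL_n(F)$. Connected examples are given in \S\ref{connected}. The congruence covers of $X$ form a tower with Galois group $\bar U=U\ZZ(\A^p)/\ZZ(\A^p)$, so each closed geodesic of $X$ has a Frobenius conjugacy class in $\bar U$.

\subsection{} Put $\omega_r=(1,\dots,1,0,\dots,0)\in\Z^n$, with $r$ ones. Given integers $r_1,\dots,r_d$ between $0$ and $n-1$, not all zero, set
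$$\la=\omega_{r_1}+\dots+\omega_{r_d},\qquad e=\sum_{j=1}^d r_j(n-r_j).$$
A {\it $\la$-geodesic} is a straight line in $\B$, divided by vertices into steps of relative position $\la$. Define
$$Z_\la(X,u)=\prod_{[c]}(1-u^{l(c)})^{-1},$$
where $[c]$ runs over the prime closed $\la$-geodesics of $X$ and $l(c)$ is the number of steps (see \S\ref{lageod}). For $n=3$ and $\la=\omega_1$ this is the edge zeta function $1/\det(I-L_Eu)$. The corresponding Langlands $L$-function is
$$L_\la(X,u)=\prod_z\det\big(1-q^{e/2}u\,\wedge^{r_1}\!z\otimes\dots\otimes\wedge^{r_d}z\big)^{-1},$$
where $z$ runs, with multiplicity, over the Satake parameters of the Hecke eigenfunctions on the vertices of $X$.

When $e$ is even, which is automatic for odd $n$, we attach to $\la$ and $U$ a smooth projective variety $S$ of dimension $e$ over $\F_q$. It is the reduction of a unitary Shimura variety of signatures $(r_j,n-r_j)$, divided by the action of the center (see \S\ref{shimura}). Its congruence covers also have Galois group $\bar U$. Let $S^{\rm ord}$ be its $\mu$-ordinary locus, that is, its dense open Newton stratum.
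\smallskip

{\bf Theorem A.} {\it Suppose that $e$ is even. For every small $U$ there is a bijection
$$\{\text{prime closed $\la$-geodesics of }X\}\longleftrightarrow\{\text{closed points of }S^{\rm ord}\}$$
which takes length to degree and preserves Frobenius classes in $\bar U$. In particular
$$Z_\la(X,u)=Z(S^{\rm ord},u),$$
and the Artin $L$-functions of the two sides agree for every continuous complex representation of $\bar U$. Moreover $L_\la(X,u)=Z(S,u)$.}
\smallskip

Thus the ratio $L_\la(X,u)/Z_\la(X,u)$, which an Ihara identity has to account for, is the zeta function of the non-ordinary locus. If $n$ is odd and $d\ge n-1$, the theorem includes regular directions $\la$.

\subsection{} For $\la=\omega_1$ we can treat every stratum. In this case $S$ has dimension $n-1$, and its Newton strata are $S^{(1)}=S^{\rm ord},S^{(2)},\dots,S^{(n)}$. On $S^{(h)}$ the associated one-dimensional formal $\oo$-module has height $h$.

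The identity of Kang and Yu involves {\it $k$-geodesics}, which are straight strips paved by $k$-simplices. Each has a {\it width} $h\ge k$, and it runs in the direction $\omega_h$. A closed $k$-geodesic $c$ has a geometric length $l_G(c)$ and an algebraic length $l_A(c)$. The definitions, including a degenerate case $h=n$, are in \S\ref{kgeod}. We collect the Euler factors by width:
\begin{equation}\label{Zh}
Z^{(h)}(X,u)=\prod_{k=1}^h\ \prod_{[c]}\big(1-(-1)^{(k-1)l_G(c)}u^{l_A(c)}\big)^{(-1)^k},
\end{equation}
where $[c]$ runs over the prime closed $k$-geodesics of width $h$.
\smallskip

{\bf Theorem B.} {\it Let $n$ be odd and $\la=\omega_1$. Then
$$Z^{(h)}(X,u)=Z(S^{(h)},u)\qquad\text{for } h=1,\dots,n.$$
For $h=n$ both sides equal $(1-u^n)^{-\chi(X)}$.}
\smallskip

The product over $h$ gives $L_{\omega_1}(X,u)=\prod_hZ^{(h)}(X,u)$. This is the Kang--Yu identity, which therefore expresses the decomposition $S=\bigsqcup_hS^{(h)}$. For $n=3$ the result is as follows.
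\smallskip

{\bf Theorem C.} {\it Let $n=3$ and $\la=\omega_1$. The non-ordinary locus of the surface $S$ is a smooth projective curve $C$, and the basic locus is a finite set $\Sigma\subset C$. The four fractions in {\rm(\ref{KL})} are, from left to right,
$$Z(S,u),\qquad Z(S\smallsetminus C,u),\qquad Z(C\smallsetminus\Sigma,u),\qquad Z(\Sigma,u).$$
The ratio {\rm(\ref{ratio})} equals $Z(C,u)$. Hence the polynomial of Kang and Li is the numerator of $Z(C,u)$, given by the action of Frobenius on $H^1(C_{\bar\F_q},\Q_\ell)$.}
\smallskip

The components of $X$ in Theorem C are Ramanujan complexes. This property of such lattices is known (see \cite{Cl3}, and \cite{DMZ} for related constructions). In \S\ref{RH} we read it off from the Riemann hypothesis for $S$.

\subsection{} The results have the following limits. The field $F$ is unramified over $\Q_p$, and the lattices are congruence lattices of division algebra type. The division algebra is used to exclude endoscopy. The parity condition cannot be dropped, as the case of graphs in \S1.1 shows. The bijection of Theorem A is obtained by counting, and we do not claim that it is canonical.

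\subsection{} The proofs go as follows. When $e$ is even, $G$ has an inner form $H$ with signatures $(r_j,n-r_j)$ which is isomorphic to $G$ at {\it every} finite place. The Shimura variety of $H$ is one of Kottwitz's simple Shimura varieties. We rely on his count of its points \cite{Ko4} and on his form of the trace formula for these groups \cite{Ko5}. Restricting his count to a Newton stratum is an idea of Clozel and Kret \cite{Kr}, and comparisons between unitary groups of different signatures go back to \cite{Cl2}. In \S6 we compare the count for $H$ with the trace formula for $G$, one stable conjugacy class at a time. This expresses the number of points on each stratum as a weighted number of cycles in $X$.

In \S\S2--3 we show that these weighted numbers count geodesics. For the ordinary stratum this follows from Mazur's inequality. For the other strata we need an Ihara identity for each conjugacy class separately. Its two halves are a computation of orbital integrals due to Drinfeld (see \cite[Ch.~4]{La}) and the fixed point argument behind Kottwitz's Euler--Poincar\'e functions \cite{Ko3}. We give short proofs of both in the form needed here.

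\section{Geodesics in $\B$ and its finite quotients}

In this section and the next, $\G$ is any torsion-free cocompact lattice in $\PGL_n(F)$. It acts freely on the simplices of $\B$. We do not assume that it preserves the types of vertices. Let $\pi$ be a uniformizer of $\oo$.

\subsection{Relative positions and Newton vectors}
The set $\B_0$ of vertices consists of the homothety classes of lattices in $V=F^n$. It is identified with $\PGL_n(F)/K$, where $K=\PGL_n(\oo)$. We consider decreasing vectors in $\Q^n$ modulo constant vectors, with the dominance order. Write $\inv(gK,g'K)=\kappa$ if $g^{-1}g'\in K\pi^\kappa K$, where $\pi^\kappa=\diag(\pi^{\kappa_1},\dots,\pi^{\kappa_n})$. The CAT(0) distance between two vertices is the Euclidean norm of their relative position.

The {\it Newton vector} $\nu(\g)$ of $\g\in\PGL_n(F)$ lists the valuations of the eigenvalues of $\g$ in decreasing order. It is a locally constant function of $\g$. For vertices $x,y,z$ we have
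\begin{equation}\label{mazur}
\inv(x,z)\le\inv(x,y)+\inv(y,z),\qquad \nu(\g)=\lim_{j\to\infty}\tfrac1j\,\inv(x,\g^jx)\le\inv(x,\g x).
\end{equation}
These standard facts follow from the submultiplicativity of norms on the exterior powers of $V$. The last one is Mazur's inequality.

\subsection{$\la$-geodesics}\label{lageod}
A $\la$-geodesic is a sequence of vertices $(x_i)_{i\in\Z}$ with $\inv(x_i,x_j)=(j-i)\la$ for all $i<j$. Its $\G$-orbit is {\it closed of length $m$} if $x_{i+m}=\g x_i$ for some $\g\in\G$ and all $i$. The element $\g$ is then unique. A {\it prime} closed $\la$-geodesic is a finite orbit of the shift $i\mapsto i+1$ on the set of $\G$-orbits of $\la$-geodesics. Its length is the size of that orbit.

\begin{lemma}\label{straight}
Let $x\in\B_0$, $\g\in\PGL_n(F)$ and $m\ge1$. There is a $\la$-geodesic with $x_0=x$ and $x_{i+m}=\g x_i$ for all $i$ if and only if $\inv(x,\g x)=\nu(\g)=m\la$. It is then unique.
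\end{lemma}

\begin{proof}
The condition is necessary by (\ref{mazur}). If it holds, then for $j\ge1$
$$jm\la=\nu(\g^j)\le\inv(x,\g^jx)\le jm\la .$$
So the distances between the points $\g^jx$ add up, and these points lie in order on a $\g$-invariant line. Each segment $[\g^{-j}x,\g^jx]$ lies in an apartment and has direction $\la$. Hence the points dividing each $[\g^jx,\g^{j+1}x]$ into $m$ equal parts are vertices, and they form the required geodesic. It is unique because $\B$ is uniquely geodesic.
\end{proof}

\subsection{$k$-geodesics}\label{kgeod}
A {\it $k$-geodesic} is a strictly decreasing chain of lattices $(L_i)_{i\in\Z}$, taken up to a common homothety, such that for all $i$ we have $\pi L_i\subset L_{i+k}$ and multiplication by $\pi$ induces an isomorphism
\begin{equation}\label{succ}
L_i/L_{i+1}\longrightarrow L_{i+k}/L_{i+k+1}.
\end{equation}
Its {\it width} $h=\dim_{\F_q}L_i/L_{i+k}$ is independent of $i$, and $k\le h\le n$. For $h<n$ the lattices $L_i,\dots,L_{i+k}$ span a $k$-simplex, and (\ref{succ}) is the successor relation of \cite[\S3]{KY}.

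\begin{lemma}\label{split}
The $k$-geodesics of width $h$ are exactly the chains $L_i=L_i'\oplus L''$, where $V=V'\oplus V''$ with $\dim V'=h$, $L''$ is a lattice in $V''$, and $(L'_i)$ is a strictly decreasing chain of lattices in $V'$ with $L'_{i+k}=\pi L'_i$. The geodesic determines $V'$ and $V''$.
\end{lemma}

\begin{proof}
Chains of this form satisfy (\ref{succ}). Conversely, given a $k$-geodesic, put $L''=\bigcap L_i$ and $N=\bigcup L_i$, and let $V'$ be the largest subspace contained in $N$.

Surjectivity of (\ref{succ}) gives $L_{i+k}=\pi L_i+L_j$ for all $j\ge i+k$. By compactness, $L_{i+k}=\pi L_i+L''$. Hence $N=\pi N+L''$. Since $N/V'$ is a lattice in $V/V'$, Nakayama's lemma gives $N=V'+L''$. Injectivity of (\ref{succ}) shows that $N/L''$ is torsion-free, so $V'\cap L''=0$. Now take $V''=FL''$ and $L_i'=L_i\cap V'$.
\end{proof}

We say that $\g\in\PGL_n(F)$ {\it translates} the geodesic if, for some $j\ge1$, a lift of $\g$ to $\GL_n(F)$ sends every $L_i$ to $L_{i+j}$. The geometric length of the translation is $j$, and its algebraic length $m$ is the length of the module $L_0/L_j$. The lift fixes $L''$, and its $k$-th power sends $L_0'$ to $\pi^jL_0'$. Therefore
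\begin{equation}\label{nuh}
\nu(\g)=\frac mh\,\omega_h .
\end{equation}
Closed and prime closed $k$-geodesics of $\G\backslash\B$ are defined by the shift, as in \S\ref{lageod}.

A $k$-geodesic of width $n$ runs cyclically through the vertices of a $(k-1)$-simplex. Since $\G$ acts freely on simplices, the prime closed ones correspond to the $(k-1)$-cells of $\G\backslash\B$. They have $l_G=k$ and $l_A=n$, so
\begin{equation}\label{Zn}
Z^{(n)}(\G\backslash\B,u)=(1-u^n)^{-\chi(\G\backslash\B)}.
\end{equation}

\subsection{Logarithmic derivatives}
If a function $f$ on $\PGL_n(F)$ is invariant under conjugation by $K$, write $f(x,\g)=f(g^{-1}\g g)$ for $x=gK$. Define such a function $\psi_m$ by
$$\psi_m(x,\g)=\sum(-1)^{(k-1)(j+1)}\dim L_0/L_1 .$$
The sum is over all $k$ and all $k$-geodesics with $[L_0]=x$ that $\g$ translates with algebraic length $m$, and $j$ is the geometric length. Such a geodesic is determined by the finite chain $L_0\supset\dots\supset L_j=\g L_0$, and by periodicity only finitely many conditions have to be checked. So $\psi_m$ is locally constant with compact support.

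Summing $\dim L_0/L_1$ over the $l_G(c)$ shifts of a prime closed geodesic $c$ gives $l_A(c)$. Hence (\ref{Zh}) and (\ref{nuh}) yield
\begin{equation}\label{logZh}
u\frac d{du}\log Z^{(h)}(\G\backslash\B,u)=\sum_{m\ge1}u^m\sum_{x\in\G\backslash\B_0}\ \sum_{\substack{\g\in\G\\ \nu(\g)=m\omega_h/h}}\psi_m(x,\g).
\end{equation}

\section{Hecke operators and cycle counting}

\subsection{The functions $\phi_m$}
Let $s_r$ be the $r$-th elementary symmetric polynomial. We normalize the Satake transform so that the characteristic function of $K\pi^{\omega_r}K$ goes to $q^{r(n-r)/2}s_r(z_1,\dots,z_n)$. For $m\ge1$, let $\phi_m$ be the compactly supported bi-$K$-invariant function on $\PGL_n(F)$ with Satake transform
\begin{equation}\label{satake}
q^{me/2}\prod_{j=1}^d s_{r_j}(z_1^m,\dots,z_n^m).
\end{equation}
Computing its trace on the vertices of $\G\backslash\B$ in two ways gives
\begin{equation}\label{logL}
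u\frac d{du}\log L_\la(\G\backslash\B,u)=\sum_{m\ge1}u^m\sum_{x\in\G\backslash\B_0}\ \sum_{\g\in\G}\phi_m(x,\g).
\end{equation}

\begin{proposition}\label{ordinary}
Suppose that $\nu(\g)=m\la$. Then $\phi_m(x,\g)=1$ if there is a $\la$-geodesic with $x_0=x$ and $x_{i+m}=\g x_i$, and $\phi_m(x,\g)=0$ otherwise.
\end{proposition}

\begin{proof}
Let $\rho$ be the half sum of the positive roots, so that $e/2=\langle\rho,\la\rangle$. The Satake transform of the characteristic function of $K\pi^\kappa K$ has highest term $q^{\langle\rho,\kappa\rangle}z^\kappa$, and (\ref{satake}) has highest term $q^{\langle\rho,m\la\rangle}z^{m\la}$. So $\phi_m$ equals $1$ on $K\pi^{m\la}K$, and the rest of its support lies in double cosets with $\kappa<m\la$. By (\ref{mazur}) those double cosets contain no element with Newton vector $m\la$. Now apply Lemma \ref{straight}.
\end{proof}

\subsection{Orbital integrals of $\phi_m$}
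For the rest of this section let $\la=\omega_1$. Then (\ref{satake}) is $q^{m(n-1)/2}(z_1^m+\dots+z_n^m)$. We lift $\phi_m$ and $\psi_m$ to functions on $\GL_n(F)$ supported where $\ord_\pi\det=m$, and we regard them as functions of a lattice $L$ and an element $\g$. Both vanish unless $\g L\subset L$. In that case the expansion of power sums in Hall--Littlewood polynomials \cite[III.7, Example 2, and V.3]{Ma} gives
\begin{equation}\label{drinfeld}
\phi_m(L,\g)=\prod_{i=1}^{t-1}(1-q^i),\qquad t=\dim_{\F_q}L/(\g L+\pi L).
\end{equation}

Let $\g\in\GL_n(F)$ be regular semisimple with $\ord_\pi\det\g=m$. The algebra $F[\g]$ is a product of fields. Let $\Lambda\subset F[\g]^\times$ be generated by one uniformizer from each field. Up to a positive factor independent of $f$, the orbital integral at $\g$ of a function $f$ as above is
$$O(f)=\sum_{L \bmod\Lambda}f(L,\g).$$
For our two functions this vanishes unless the eigenvalues of $\g$ are integral, so assume that they are. Write $V=V'\oplus V''$, where $\g$ is topologically nilpotent on $V'\neq0$ and has unit eigenvalues on $V''$. Correspondingly $\Lambda=\Lambda'\times\Lambda''$, and every $\g$-stable lattice splits as $L'\oplus L''$. Let $a$ be the rank of $\Lambda'$, let $b\ge1$ generate $\ord_\pi\det\Lambda'$, and let $N''$ be the number of $\g$-stable lattices in $V''$ modulo $\Lambda''$.

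Fix a lattice in $V'$. Let $\hgt(L')\in\Z$ be the colength of $L'$ relative to it, so that smaller lattices have larger height.

\begin{lemma}\label{Ophi}
$O(\phi_m)=bN''$ if $a=1$, and $O(\phi_m)=0$ if $a>1$.
\end{lemma}

\begin{proof}
If $a>1$, then $\g$ lies in a Levi subgroup $\GL(V_1)\times\GL(V_2)$, and neither of its components has unit determinant. A power sum in the variables $z_i$ is the sum of the power sums of the two blocks. So the constant term of $\phi_m$ along this Levi subgroup is supported where one component has unit determinant. By parabolic descent, $O(\phi_m)=0$.

Let $a=1$. The ring $R=\oo[\g|_{V'}]$ is an order in a field. It is local, with maximal ideal $\mathfrak m=(\pi,\g)$ and residue field $\F_q$. Let $P$ be the poset of $R$-lattices in $V'$, which has finitely many elements of each height. For $N\subset L$ in $P$, the M\"obius function $\mu_P(N,L)$ is zero unless $\mathfrak mL\subset N$. In that case it equals $(-1)^iq^{i(i-1)/2}$, where $i=\hgt(N)-\hgt(L)$. By the $q$-binomial theorem,
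$$\sum_{N\subset L}\mu_P(N,L)\,y^{\hgt(N)-\hgt(L)}=\prod_{i=0}^{t-1}(1-q^iy),\qquad t=\dim L/\mathfrak mL .$$
Differentiate at $y=1$ and use (\ref{drinfeld}). Since a generator of $\Lambda'$ shifts heights by $b$, we get
\begin{align*}
O(\phi_m)&=-N''\sum_{L\bmod\Lambda'}\ \sum_{N\subset L}\mu_P(N,L)\big(\hgt(N)-\hgt(L)\big)\\
&=-N''\sum_{c=0}^{b-1}\ \sum_{\hgt(L)\le c<\hgt(N)}\mu_P(N,L).
\end{align*}

It remains to show that the last inner sum is $-1$. Choose a finite interval $J$ in $P$ containing every lattice whose height is within $n$ of $c$. All nonzero terms of the sum come from $J$. Split $J$ into the part of height at most $c$ and the part of height greater than $c$. The first part has a greatest element, the second has a least element, and $\mu_P$ restricts to the M\"obius function of each. In a finite poset with a greatest or a least element, the values of the M\"obius function add up to $1$. So the pairs that meet both parts contribute $1-1-1=-1$.
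\end{proof}

\subsection{Orbital integrals of $\psi_m$}

\begin{lemma}\label{Opsi}
$O(\psi_m)=bN''$ if $a=1$, and $O(\psi_m)=0$ if $a>1$.
\end{lemma}

\begin{proof}
If $\g$ translates a $k$-geodesic, the decomposition in Lemma \ref{split} is the decomposition $V'\oplus V''$ above, and the eigenvalues of $\g$ on $V'$ all have the same valuation. If these valuations are not all equal, then $a>1$ and $O(\psi_m)=0$. Assume that they are equal. Then the fixed set $Y$ of $\g$ in the building of $\PGL(V')$ is nonempty and convex, hence contractible.

By Lemma \ref{split}, a $k$-geodesic translated by $\g$ consists of a $\g$-stable lattice $L''$, a $\g$-stable $(k-1)$-simplex $\sigma$ of that building, and a lattice $L_0'$ in the periodic chain of $\sigma$. The element $\g$ rotates the $k$ vertices of $\sigma$ by $j$ places, and this permutation has sign $(-1)^{(k-1)j}$. Its number of cycles is $1+\dim(\sigma\cap Y)$. Therefore
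$$(-1)^{(k-1)(j+1)}=(-1)^{\dim(\sigma\cap Y)}.$$
The weight $\dim L_0/L_1$ counts the integers $c$ with $\hgt(L_0')\le c<\hgt(L_1')$. Given $\sigma$, each $c\in\Z$ arises from exactly one choice of $L_0'$. Hence
$$O(\psi_m)=N''\sum_{(\sigma,c)\bmod\Lambda'}(-1)^{\dim(\sigma\cap Y)}=bN''\,\chi(\Lambda_0'\backslash Y),$$
where $\Lambda_0'\cong\Z^{a-1}$ is the kernel of $\ord_\pi\det$ on $\Lambda'$. This group acts freely on the cells of $Y$. There are finitely many orbits, because the conjugacy class of $\g$ is closed. So $\Lambda'_0\backslash Y$ is a finite complex homotopy equivalent to a torus of dimension $a-1$, and the lemma follows.
\end{proof}

\subsection{An Ihara identity for each conjugacy class}

\begin{proposition}\label{classwise}
Let $\la=\omega_1$. For every conjugacy class $\mathcal C$ of $\G$ and every $m\ge1$,
$$\sum_{x\in\G\backslash\B_0}\ \sum_{\g\in\mathcal C}\phi_m(x,\g)=\sum_{x\in\G\backslash\B_0}\ \sum_{\g\in\mathcal C}\psi_m(x,\g).$$
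\end{proposition}

\begin{proof}
The two sides are the values at $\phi_m$ and $\psi_m$ of the distribution
$$f\longmapsto\int_{\G\backslash\PGL_n(F)}\sum_{\g\in\mathcal C}f(g^{-1}\g g)\,dg,$$
which is invariant under conjugation. It pulls back to an invariant distribution on $\GL_n(F)$. By Lemmas \ref{Ophi} and \ref{Opsi}, all regular semisimple orbital integrals of $\phi_m-\psi_m$ vanish. Such a function is annihilated by every invariant distribution \cite[Theorem 0]{Ka}.
\end{proof}

\section{Arithmetic quotients of $\B$}

\subsection{The complex $X$ and the groups $\G_i$}\label{complex}
Let $g_i$ run over representatives of the finite set $G(\Q)\backslash G(\A^p)/U\ZZ(\A^p)$, and put
$$\G_i=\big(G(\Q)\cap g_iU\ZZ(\A^p)g_i^{-1}\big)/\ZZ(\Q).$$
Since $G^{\rm ad}(\R)$ is compact, $\G_i$ is a cocompact lattice in $\PGL_n(F)$. It is torsion-free because $U$ is small. We have $X=\bigsqcup_i\G_i\backslash\B$, and each zeta function or $L$-function of $X$ is the product of those of its components.

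Define $\iota_i:\G_i\to\bar U$ by $\iota_i(\g)=g_i^{-1}\g g_i$. If a closed geodesic of $\G_i\backslash\B$ is closed up by $\g$, its {\it Frobenius class} is the conjugacy class of $\iota_i(\g)$.

\subsection{The center}\label{center}
Put $U_p=\Z_p^\times\times\GL_n(\oo)$ and $\ZZ_{(p)}=\ZZ(\Q)\cap U_p$. The torus $\ZZ$ is unramified at $p$, so it has weak approximation at $p$ (see \cite[\S7.3]{PlR}). Thus
\begin{equation}\label{weak}
\ZZ(\Q_p)=\ZZ(\Q)\,\ZZ(\Z_p).
\end{equation}
An element of $\ZZ_{(p)}\cap U$ is a unit $z$ of $M$ with $z\bar z=1$. It is therefore a root of unity, and it is trivial because $U$ is small. The group
$$\Delta=U\ZZ(\A^p)/U\ZZ_{(p)}$$
is finite. Since each $\G_i$ acts freely on $\B_0$, the group $G(\Q)$ acts freely on $G(\A_f)/U_pU$, and $\Delta$ acts freely on $G(\Q)\backslash G(\A_f)/U_pU$. By (\ref{weak}), the quotient by $\Delta$ is the vertex set of $X$.

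\subsection{Connected examples}\label{connected}
Let $n$ be odd, $M=\Q(\sqrt{-1})$ and $p\equiv1\pmod 4$. The map $\delta(x)={\rm Nrd}(x)(xx^*)^{-(n-1)/2}$ identifies $G/G^{\rm der}$ with the multiplicative group of $M$. By strong approximation and the Hasse principle for $G^{\rm der}$, the components of $X$ correspond to
$$M^\times\backslash(M\otimes\A^p)^\times/\delta(U\ZZ(\A^p)).$$
As $M$ has class number one, $X$ is connected once $\delta(U\ZZ(\A^p))$ contains all unit ideles.

There is a compact open subgroup on which $\delta$ takes all unit values. At a prime split in $M$, use the units of a maximal order. At any other prime, use a subgroup containing the elements $\diag(y,\dots,y,\bar y,\dots,\bar y)$ in an orthogonal basis, where the unit $y$ occurs $(n+1)/2$ times.

Now choose a prime $\ell\ne p$ that splits in $M$, splits $D$, and has $\ell(\ell-1)$ prime to $n$. Replace the factor at $\ell$ by the principal congruence subgroup of any level $\ell^k$ with $k\ge1$. The resulting group $U$ is small. Since $\delta$ restricts to an isogeny of degree $n$ on $\ZZ$, it maps $\ZZ(\Z_\ell)$ onto the units at $\ell$. So we obtain an infinite tower of connected complexes $X$.

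\section{The Shimura varieties}\label{shimura}

From now on $e$ is even.

\subsection{The inner form $H$}
Fix embeddings of $\bar\Q$ in $\C$ and in $\bar\Q_p$. Let $\tau_1,\dots,\tau_d$ be the embeddings of $M$ that induce $w$. They restrict to the $d$ real embeddings of $M^+$.

\begin{lemma}\label{inner}
There is an involution $\#$ of the second kind on $D$ that has signature $(r_j,n-r_j)$ at $\tau_j$ for each $j$, and such that $(D,\#)\cong(D,*)$ at every finite place of $M^+$.
\end{lemma}

\begin{proof}
Central simple $M$-algebras of degree $n$ with an involution of the second kind over $M^+$ are classified by $H^1(M^+,PU)$, where $PU$ is the adjoint unitary group of $(D,*)$. By \cite[Proposition 2.6]{Ko2}, a family of local classes, almost all trivial, is global if and only if the sum of its invariants in $\Z/\gcd(2,n)\Z$ is zero. For even $n$, the real class of signature $(r,n-r)$ has invariant $r\bmod2$ relative to the definite class (see \cite[\S2]{Cl2}). In that case $\sum r_j\equiv e\equiv0\pmod 2$. So the required family is global for every $n$. The algebra obtained has the same local invariants as $D$, hence is isomorphic to $D$.
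\end{proof}

Let $H$ be the group of similitudes of $(D,\#)$ with rational multiplier. Its center is $\ZZ$. We choose the local isomorphisms of Lemma \ref{inner} to be $M$-linear and integral at almost all places, and use them to identify
$$H(\A_f)=G(\A_f).$$
This identification preserves reduced characteristic polynomials and multipliers.

In an orthogonal basis at $\tau_j$, let $h_0(z)$ be the diagonal matrix with entries $\bar z$ on the definite block of size $r_j$ and $z$ on the block of size $n-r_j$. Then $h_0(z)^\#=h_0(\bar z)$, and $x\mapsto h_0(i)^{-1}x^\#h_0(i)$ is a positive involution. So $(D,\#,h_0)$ is a datum of the kind treated in \cite[\S1]{Ko5}. If $\mu$ is the associated cocharacter, then the component of $-\mu$ at $\tau_j$ is $\omega_{r_j}-\omega_n$.

\subsection{The variety $S$}\label{variety}
The datum is unramified at $p$, and $U_p$ is hyperspecial. By \cite[\S5]{Ko4}, the associated moduli space of polarized abelian varieties with $D^{\rm op}$-action and level $U_pU$ has a smooth projective model at $p$. It is a disjoint union of copies of an integral model of the Shimura variety of $H$ \cite[\S8]{Ko4}. Since $H$ splits over $F$, the residue field of the reflex field at our chosen place lies in $\F_q$. Let $\Sh_U$ be the special fiber of one copy, taken over $\F_q$. It has pure dimension $e$.

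The group $G(\A^p)$ acts on the right on the tower of these varieties, and $\ZZ_{(p)}$ acts trivially. Define
$$S=\Sh_U/\Delta .$$

\begin{lemma}\label{free}
Let $U'$ be an open normal subgroup of $U$. The finite group $Q=U\ZZ(\A^p)/U'\ZZ_{(p)}$ has order $|\Delta|\,[U:U']$ and acts freely on $\Sh_{U'}$, with quotient $S$. In particular $S$ is smooth and projective.
\end{lemma}

\begin{proof}
The order is as stated because $\ZZ_{(p)}\cap U=1$. Suppose that $g\in U\ZZ(\A^p)$ fixes a geometric point, given by an abelian variety $A$ with level structure $\eta$. Then $A$ has a prime-to-$p$ self-quasi-isogeny $\alpha$, compatible with its other structures, such that $\eta^{-1}\alpha\eta\in gU'$.

Some power $g^N$ lies in $\zeta U'$ with $\zeta\in\ZZ_{(p)}$. Then $\zeta^{-1}\alpha^N$ is an automorphism of the point, hence trivial. So the image of $\eta^{-1}\alpha\eta$ in $G^{\rm ad}(\Q_\ell)$ has finite order. It also lies in the image of $U$, so it is trivial for the prime $\ell$ at which $U$ is small. Thus $\alpha$ acts on the rational $\ell$-adic Tate module through $M\otimes\Q_\ell$, which forces $\alpha\in M$. Therefore $\alpha\in\ZZ_{(p)}$ and $g\in U'\ZZ_{(p)}$.
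\end{proof}

Let $\Phi$ be the $q$-power Frobenius map. Given $x\in S(\F_{q^m})$, choose a point $y$ of $\varprojlim\Sh_{U'}(\bar\F_q)$ above $x$. Then $\Phi^my=yg$ for some $g\in U\ZZ(\A^p)$. By Lemma \ref{free}, the conjugacy class $\Fr_m(x)$ of $g^{-1}$ in $\bar U$ is well defined. If $x$ has degree $m$, this is the {\it Frobenius class} of the corresponding closed point.

\subsection{Newton strata}\label{newton}
Each geometric point carries an isocrystal with $H$-structure, which we normalize as in \cite{Ko4}. Its component for the factor $\GL_n(F)$ has a slope vector $\nu$, taken modulo constant vectors. The loci $\Sh_U^\nu$ on which $\nu$ is constant are locally closed, and they are empty unless $\nu\le\la$ \cite{RR}. They are preserved by $G(\A^p)$, so they descend to strata $S^\nu$ of $S$. The stratum $S^{\rm ord}=S^\la$ is open and dense \cite{We}.

For $\la=\omega_1$ we are in the setting of Harris and Taylor \cite[Ch.~III]{HT}. Up to Morita equivalence, the $\bar w$-part of the $p$-divisible group is a one-dimensional $\oo$-module of height $n$. If its connected part has height $h$, then $\nu=\omega_h/h$. So $S^{(h)}=S^{\omega_h/h}$.

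\section{Comparing points of $S$ with cycles in $X$}

\subsection{Two formulas of Kottwitz}
Fix a Haar measure on $G(\A_f)=H(\A_f)$ that gives $U_p$ volume $1$. Let $\g$ be an element of $G(\Q)$, or an element of $H(\Q)$ that is elliptic in $H(\R)$. It is semisimple, and its centralizer $I$ is connected. Let $I_\infty$ be the inner form of $I_\R$ that is compact modulo its center. For $f\in C_c^\infty(G(\A_f))$ put
$$J_\g(f)=\frac{\sgn(I_\infty)}{\vol(\R_{>0}\backslash I_\infty(\R))}\sum_{\g'}\sgn(I_{\g'})\,O_{\g'}(f).$$
Here $\g'$ runs over the conjugacy classes in $G(\A_f)$ that are stably conjugate to $\g$ at every prime, $I_{\g'}$ is the centralizer, $O_{\g'}$ is the orbital integral, and $\sgn$ is the Kottwitz sign. The local inner forms of $I$ carry the measures induced by a factorization of the Tamagawa measure of $I$.

The stable class of $\g$ is determined by its reduced characteristic polynomial and its multiplier. The number $J_\g(f)$ depends only on these two invariants, whether $\g$ lies in $G(\Q)$ or in $H(\Q)$. We write $\nu(\g)$ for the Newton vector of the image of $\g$ in $\PGL_n(F)$, and $\tau$ for the Tamagawa number.

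\begin{theorem}[Kottwitz {\cite[Lemma 4.1]{Ko5}}]\label{traceformula}
For $f\in C_c^\infty(G(\A_f))$,
$$\int_{G(\Q)\backslash G(\A_f)}\ \sum_{\g\in G(\Q)}f(g^{-1}\g g)\,dg=\tau(G)\sum_\g J_\g(f),$$
where $\g$ on the right runs over the stable conjugacy classes in $G(\Q)$.
\end{theorem}

This is the cited lemma for the test function whose archimedean component is the constant $\vol(\R_{>0}\backslash G(\R))^{-1}$. Stable conjugacy in $G(\R)$ is the same as conjugacy, so the stable orbital integral of this constant is the first factor of $J_\g$.

Let $f_m$ be the spherical function on $H(\Q_p)$ obtained by base change from the characteristic function of the double coset of $\mu(p)^{-1}$ over the unramified extension of $\Q_p$ of degree $dm$.

\begin{theorem}[Kottwitz {\cite[\S19]{Ko4}, \cite[\S5]{Ko5}}]\label{pointcount}
Let $U'\subset G(\A^p)$ be a sufficiently small compact open subgroup, and let $g$ normalize $U'$. Let $f^p$ be $\vol(U')^{-1}$ times the characteristic function of $U'g^{-1}$. Then for every $\nu$ and every $m\ge1$,
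$$\#\{y\in\Sh_{U'}^\nu(\bar\F_q):\Phi^my=yg\}=\tau(H)\sum_\g J_\g(f^pf_m),$$
where $\g$ runs over the stable classes in $H(\Q)$ that are elliptic in $H(\R)$ and satisfy $\nu(\g)=m\nu$.
\end{theorem}

Kottwitz states the sum of these formulas over all $\nu$. His proof partitions the fixed points according to the stable class $\g$ attached to their Frobenius endomorphism, and shows that each part has $\tau(H)J_\g(f^pf_m)$ elements. It uses the absence of endoscopy \cite[\S2]{Ko5} and the fundamental lemma for base change \cite{Cl1}. At $p$, the element $\g$ is stably conjugate to the $dm$-th power of the Frobenius of the isocrystal. So the part indexed by $\g$ lies in the stratum with $m\nu=\nu(\g)$. This restriction to a stratum is carried out in \cite{Kr} for the basic locus and in \cite{Ke} for general strata.

\begin{lemma}\label{fm}
The valuations of the multiplier and of the determinant are constant on the support of $f_m$. On the set of elements with these valuations, $f_m$ is the pullback of $\phi_m$.
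\end{lemma}

\begin{proof}
By \cite[Theorem 2.1.3]{Ko1}, the value of $f_m$ on an unramified parameter $t\rtimes\sigma$ is $q^{me/2}$ times the trace of $(t\rtimes\sigma)^{dm}$ in the representation of the dual group with extreme weight $-\mu$. The dual group is $\C^\times\times\GL_n(\C)^d$, and $\sigma$ permutes the $d$ factors cyclically. Each $\GL_n$-component of $(t\rtimes\sigma)^{d}$ is conjugate to the Satake parameter $z$ for $\GL_n(F)$. Up to a character, the representation is $\wedge^{r_1}\otimes\dots\otimes\wedge^{r_d}$. So the Satake transform of $f_m$ is the homogeneous polynomial (\ref{satake}) times the transform of a central element.
\end{proof}

\subsection{Transfer of conjugacy classes}

\begin{lemma}\label{transfer}
Equality of reduced characteristic polynomials and of multipliers defines a bijection between the stable classes in $G(\Q)$ and the stable classes in $H(\Q)$ that are elliptic in $H(\R)$.
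\end{lemma}

\begin{proof}
Let $\g$ be a rational element of either group, elliptic over $\R$. Its centralizer contains a maximal torus defined over $\Q$ and elliptic over $\R$, by weak approximation for the variety of maximal tori \cite[\S7.1]{PlR}. This torus spans a maximal subfield $M'$ of $D$, which contains $\g$ and is stable under the involution. Ellipticity means that the involution acts by complex conjugation on every factor of $M'\otimes\R\cong\C^{nd}$.

We claim that $M'$, with its involution, embeds over $M$ in the other algebra with involution. It does so at each finite place by Lemma \ref{inner}. It does so at each real place, whatever the signature, as the diagonal matrices in an orthogonal basis. For involutions of the second kind, a {\it field} of degree $n$ with involution that embeds everywhere locally embeds globally \cite[Theorem 4.1]{PR}. This proves the claim. The image of $\g$ is a rational element of the other group, elliptic over $\R$, with the same invariants.
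\end{proof}

\subsection{The number of points on a stratum}

\begin{proposition}\label{main}
Let $\theta$ be a locally constant class function on $\bar U$. For every $\nu$ and every $m\ge1$,
\begin{equation}\label{mainformula}
\sum_{x\in S^\nu(\F_{q^m})}\theta(\Fr_m(x))=\sum_i\ \sum_{x\in\G_i\backslash\B_0}\ \sum_{\substack{\g\in\G_i\\ \nu(\g)=m\nu}}\phi_m(x,\g)\,\theta(\iota_i(\g)).
\end{equation}
\end{proposition}

\begin{proof}
Regard $\theta$ as a function on $U\ZZ(\A^p)$. Choose a sufficiently small open normal subgroup $U'\subset U$ under which $\theta$ is invariant, and let $Q$ be as in Lemma \ref{free}. Each point $x$ on the left has $|Q|$ lifts $y$ to $\Sh_{U'}$, and each lift satisfies $\Phi^my=yg$ for exactly one $g\in Q$. So the left side of (\ref{mainformula}) equals
\begin{equation}\label{lefschetz}
\frac1{|Q|}\sum_{g\in Q}\theta(g^{-1})\,\#\{y\in\Sh^\nu_{U'}(\bar\F_q):\Phi^my=yg\}.
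\end{equation}

Let $\Omega$ be the union of the cosets $zU$, where $z\in\ZZ(\A^p)$ runs over representatives of $\Delta$. Then $U\ZZ(\A^p)$ is the disjoint union of the translates of $\Omega$ by $\ZZ_{(p)}$. Define $f\in C_c^\infty(G(\A_f))$ by
$$f=\frac{\theta\cdot1_\Omega}{|\Delta|\,\vol(U)}\otimes\big(f_m\cdot1_{\{\g:\ \nu(\g)=m\nu\}}\big).$$
In (\ref{lefschetz}) take the elements $g^{-1}$ to be representatives of $U'\backslash\Omega$. Theorem \ref{pointcount} then shows that (\ref{lefschetz}) equals $\tau(H)\sum_\g J_\g(f)$, summed over the stable classes in $H(\Q)$ that are elliptic over $\R$. Inner forms have the same Tamagawa number \cite{Ko3}. By Lemma \ref{transfer} and Theorem \ref{traceformula}, the left side of (\ref{mainformula}) is therefore
\begin{equation}\label{geometric}
\vol(U)\sum_{g\in G(\Q)\backslash G(\A_f)/U_pU}\ \sum_{\g\in G(\Q)}f(g^{-1}\g g).
\end{equation}
Here we used that $f$ is invariant under conjugation by $U_pU$, and that $G(\Q)$ acts freely on $G(\A_f)/U_pU$.

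The inner sum is invariant under $\Delta$. By \S\ref{center}, (\ref{geometric}) is $|\Delta|\vol(U)$ times the same sum taken over the vertices of $X$. Represent a vertex by $g=(g_p,g_i)$, and let $x\in\B_0$ be the vertex defined by $g_p$. An element $\g$ that contributes to the inner sum has its image in $\G_i$.

Conversely, let $\bar\g\in\G_i$ satisfy $\phi_m(x,\bar\g)\ne0$. By (\ref{weak}) and Lemma \ref{fm}, the lifts $\g\in G(\Q)$ of $\bar\g$ with $f_m(g_p^{-1}\g g_p)\ne0$ form one coset of $\ZZ_{(p)}$. On these lifts $f_m(g_p^{-1}\g g_p)=\phi_m(x,\bar\g)$. Exactly one of them has $g_i^{-1}\g g_i\in\Omega$. So (\ref{geometric}) is the right side of (\ref{mainformula}).
\end{proof}

\section{Proofs of Theorems A and B}

\subsection{Proof of Theorem A}
Take $\nu=\la$ in Proposition \ref{main}. By Lemma \ref{straight} and Proposition \ref{ordinary}, the right side is the sum of $\theta$ over the Frobenius classes of all closed $\la$-geodesics of length $m$ in $X$. Both sides are finite sums, and locally constant class functions separate the conjugacy classes of a profinite group. So, for each $m$, the points of $S^{\rm ord}(\F_{q^m})$ and the closed $\la$-geodesics of length $m$ give the same multiset of conjugacy classes of $\bar U$.

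A closed point of degree $l\mid m$ with Frobenius class $g$ contributes $l$ copies of the class of $g^{m/l}$ to the first multiset. A prime closed geodesic of length $l$ contributes to the second in the same way. By induction on $m$, the closed points of degree $m$ and the prime closed geodesics of length $m$ have the same Frobenius classes, with multiplicity. This gives the bijection, and with it the equality of the zeta functions and of the Artin $L$-functions.

Finally, take $\theta=1$ and sum (\ref{mainformula}) over all $\nu$. By (\ref{logL}), the functions $Z(S,u)$ and $L_\la(X,u)$ have the same logarithmic derivative. Both have constant term $1$, so they are equal. \qed

\subsection{Proof of Theorem B}
Here $e=n-1$ is even. Take $\theta=1$ and $\nu=\omega_h/h$ in Proposition \ref{main}. Apply Proposition \ref{classwise} to each conjugacy class of $\G_i$ with Newton vector $m\nu$. This gives
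$$\#S^{(h)}(\F_{q^m})=\sum_i\ \sum_{x\in\G_i\backslash\B_0}\ \sum_{\substack{\g\in\G_i\\ \nu(\g)=m\omega_h/h}}\psi_m(x,\g).$$
By (\ref{logZh}), the right side is the coefficient of $u^m$ in $u\frac d{du}\log Z^{(h)}(X,u)$. Hence $Z(S^{(h)},u)=Z^{(h)}(X,u)$. The assertion for $h=n$ is (\ref{Zn}). \qed

\section{A proof of Theorem C}

\subsection{The curve $C$}
Let $n=3$ and $\la=\omega_1$. Put $C=S^{(2)}\cup S^{(3)}$ and $\Sigma=S^{(3)}$, with their reduced structures.

By the Serre--Tate theorem, the completed local ring of $\Sh_U$ at a geometric point is the universal deformation ring in characteristic $p$ of the one-dimensional $p$-divisible $\oo$-module of \S\ref{newton}. At a non-ordinary point, the theory of Lubin--Tate and Drinfeld identifies this ring with $\bar\F_q[[t_1,t_2]]$ in such a way that the locus of connected height at least $2$ is given by $t_1=0$ (see \cite[\S\S II.1, II.2, III.4]{HT}). The map $\Sh_U\to S$ is \'etale, so $C$ is a smooth closed curve in $S$. The set $\Sigma$ is finite by Theorem B.

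\subsection{Proof of Theorem C}
For $n=3$ there are three kinds of $k$-geodesics of width less than $3$.

If $(k,h)=(1,1)$, condition (\ref{succ}) says that two consecutive edges of type $1$ do not bound a chamber. This is the adjacency relation defining $L_E$. Hence
$$Z^{(1)}(X,u)=\det(I-L_Eu)^{-1}.$$
The geodesics with $(k,h)=(1,2)$ are the same lines traversed backwards, and each step has algebraic length $2$. If $(k,h)=(2,2)$, condition (\ref{succ}) says that the pointed chamber $(L_0,L_1,L_2)$ is followed by a pointed chamber $(L_1,L_2,L_3)$ with $L_3\ne\pi L_0$. This is the relation defining $L_B$, and here $l_A=l_G$. So (\ref{Zh}) gives
$$Z^{(2)}(X,u)=\frac{\det(I+L_Bu)}{\det(I-L_E^tu^2)}.$$
By Theorem B, the three fractions on the right of (\ref{KL}) are the zeta functions of $S\smallsetminus C$, $C\smallsetminus\Sigma$ and $\Sigma$.

The Satake transforms of $A_1$ and $A_2$ are $qs_1(z)$ and $qs_2(z)$. So the left side of (\ref{KL}) is $L_{\omega_1}(X,u)$, which equals $Z(S,u)$ by Theorem A. Therefore
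$$Z(C,u)=\frac{Z(S,u)}{Z(S\smallsetminus C,u)}=\frac{\det(I-L_Eu)}{\det(I-A_1u+qA_2u^2-q^3u^3I)}.$$
Since $C$ is smooth and projective, the poles of $Z(C,u)$ lie on $|u|=1$ and $|u|=q^{-1}$. Its numerator comes from $H^1$ and has all its zeros on $|u|=q^{-1/2}$. This numerator is therefore the polynomial of Kang and Li. \qed

\subsection{The Riemann hypothesis}\label{RH}
Let $\alpha$ be a reciprocal zero of $\det(I-A_1u+qA_2u^2-q^3u^3I)$. It is a reciprocal pole of $Z(S,u)$, so $|\alpha|\in\{1,q,q^2\}$ by Deligne's theorem \cite{De}. If $\alpha$ does not come from a one-dimensional representation, the classification of the unitary spherical representations of $\PGL_3(F)$ gives $q^{1/2}\le|\alpha|\le q^{3/2}$ (see \cite{KLW}). Hence $|\alpha|=q$, and every component of $X$ is a Ramanujan complex. The nontrivial zeros of $\det(I-L_Eu)$ lie on two circles, of radii $q^{-1}$ and $q^{-1/2}$ \cite{KLW}. By Theorem C these come from $H^2$ of the surface and $H^1$ of the curve, respectively.

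\begin{remark}
Let $N$ be the number of vertices of $X$. The operator $L_E$ is invertible, since at each vertex it is given by the non-incidence matrix of a projective plane. Comparing degrees in the formula for $Z(C,u)$ shows that the sum of $2g-2$ over the geometric components of $C$, where $g$ is the genus, equals $(q-1)(q+2)N$. By Theorem B, $\Sigma$ consists of $3\chi(X)=(q-1)^2(q+1)N$ points, all rational over $\F_{q^3}$. Hence
$$\frac{\#\Sigma(\F_{q^3})}{\sum(g-1)}=\frac{2(q^2-1)}{q+2}.$$
This is the constant in the lower bound of Zink \cite{Zi} and Bezerra--Garcia--Stichtenoth \cite{BGS} for the number of points on curves of large genus over $\F_{q^3}$. Here it is obtained by counting the vertices, edges and chambers of $X$.
\end{remark}

\end{document}
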